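\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[T1]{fontenc}
\usepackage[a4paper, left=3cm, right=3cm, top=4cm, bottom=4cm]{geometry}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diff}{\mathrm d}
\newcommand{\cO}{\mathcal O}
\renewcommand{\H}{\mathbb H}
\renewcommand{\div}{\mathrm{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the Fine--Premoselli theorem on\\ negatively curved Einstein four-manifolds}
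\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fine and Premoselli proved that certain branched covers of closed hyperbolic 4-manifolds carry negatively curved Einstein metrics which are not locally homogeneous. We give a short proof of their theorem, for the same manifolds and every degree of branching. Their analysis of Green's operators is replaced by one integration by parts, against a weight which decays with the distance to the union of a point and a fixed-width tube about the branch locus. The Einstein metric then comes from the contraction mapping principle. The argument works in every dimension $n\geq 4$ under a suitable bound on the volume of the branch locus. We also give an elementary construction of manifolds satisfying this bound.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Einstein metrics on branched covers}

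Let $M$ be a closed hyperbolic $n$-manifold and $\Sigma\subset M$ a nullhomologous, totally geodesic submanifold of codimension~2. Gromov and Thurston \cite{GT} studied negatively curved metrics on the cyclic covers $X\to M$ branched along $\Sigma$. When $\Sigma$ has a wide tubular neighbourhood, $X$ carries an explicit metric $g$, found by Fine and Premoselli \cite{FP}, for which the error $E=\Ric(g)+(n-1)g$ is pointwise small. The problem is to remove this error, even though $X$ is very large. Three existing methods bear on it (see \cite{H} for a survey).

\begin{enumerate}
\item \textbf{Green's operators.} This is the method of \cite{FP}, in dimension~4, which gave the first closed negatively curved Einstein manifolds that are not locally homogeneous. Its main estimate is proved by contradiction. There are three cases, according to the distance of a maximum point from $\Sigma$, and each needs its own bounds for a Green's operator on a non-compact model.

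\item \textbf{Unweighted $L^2$ estimates.} If $E$ is also small in $L^2$, the perturbation argument is short \cite{HJ24,J}. The hypotheses of \cite{FP} do not provide this smallness. Hamenst\"adt and J\"ackel \cite{HJ24} obtain it, in all dimensions $n\geq4$, by passing to different manifolds, built with the virtual retraction theorem of Bergeron, Haglund and Wise \cite{BHW}.

\item \textbf{Exponential weights.} Following unpublished work of Tian, Hamenst\"adt and J\"ackel \cite{HJ22} proved a perturbation theorem which asks only that $E$ be small in $L^2$ against the weights $e^{-\delta d(x,\cdot)}$, $x\in X$, for some $\delta<\sqrt{n-2}$. It requires all sectional curvatures to be close to $-1$, and this fails for $g$ near $\Sigma$.
\end{enumerate}

As far as we know, only the first method has been shown to prove the theorem of \cite{FP} as stated there. We will see that a change of weight makes the third method prove it too, with very little analysis.

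\subsection{Statement of the results}

Write $i(M)$ for the injectivity radius of $M$.

\begin{definition}\label{admissible}
Let $n\geq4$. For each $k$, let $M_k$ be a closed connected hyperbolic $n$-manifold and $\Sigma_k\subset M_k$ a non-empty, closed, embedded, nullhomologous, totally geodesic submanifold of codimension~2, possibly disconnected. We call the sequence \emph{admissible} if there are numbers $R_k\to\infty$ and constants $C,\sigma$ such that:
\begin{enumerate}
\item $\inf_k i(M_k)>0$;
\item the normal injectivity radius of $\Sigma_k$ is at least $R_k$;
\item $\vol(\Sigma_k)\leq Ce^{\sigma R_k}$, where $\sigma<n-1+2\sqrt{n-2}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{existence}
Admissible sequences exist for every $n\geq4$, with $\sigma=5$.
\end{proposition}

Given $l\geq2$, let $X_k\to M_k$ be a cyclic $l$-fold cover branched along $\Sigma_k$, with local degree $l$ at every point above $\Sigma_k$. Such a cover is defined by counting, modulo $l$, the intersections of loops with a hypersurface bounded by $\Sigma_k$.

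\begin{theorem}\label{main}
Let $(M_k,\Sigma_k)$ be admissible and let $l\geq2$. Once $k$ is large enough, there is an Einstein metric on $X_k$ which has negative sectional curvature and is not locally homogeneous.
\end{theorem}

Take $n=4$, $R_k=\frac12 i(M_k)$ and $\sigma=5$. Since $5<3+2\sqrt2$, we obtain the main theorem of \cite{FP} in full.

\begin{corollary}[{\cite[Theorem 1.2]{FP}}]\label{FP-theorem}
Let $M_k$ be closed hyperbolic 4-manifolds with $i(M_k)\to\infty$. Let $\Sigma_k\subset M_k$ be nullhomologous totally geodesic surfaces, with normal injectivity radius at least $\frac12i(M_k)$ and with $\vol(\Sigma_k)\leq C\exp\left(\frac52i(M_k)\right)$. Then for each $l\geq2$ and all large $k$, the cyclic $l$-fold branched cover $X_k$ has a negatively curved Einstein metric that is not locally homogeneous.
\end{corollary}

Proposition~\ref{existence} plays no part in the proof of Theorem~\ref{main} or Corollary~\ref{FP-theorem}. We include it so that the existence of examples can also be checked here, without Murillo's systole estimate \cite{Mu}, used in \cite{FP}, or the retractions used in \cite{HJ24}. In particular we recover the existence of such Einstein metrics in all dimensions $n\geq4$, first proved in \cite{HJ24}. We do not discuss the further result of \cite{HJ24} that their manifolds can be chosen to carry no locally symmetric metric.

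\subsection{Outline of the proof}

Suppose that $n=4$ and $\sigma=5$, and let $U$ be a small multiple of $e^{R_k}$. The error $E$ of the approximate solution (\S\ref{approx}) has size $U^{-3}$. It is supported in a shell of volume $O(U^8)$, at distance about $\log U$ from $\Sigma_k$. So the available bound for $\|E\|_{L^2}$ is $O(U)$, and we must gain slightly more than one power of $U$.

Koiso's inequality bounds the linearised operator $L$ from below by the \emph{function} $2\kappa$, where $-\kappa(y)$ is the largest sectional curvature at $y$. Consequently $L^{-1}$ is bounded on $L^2$ with any weight $w$ for which $|\diff\log w|^2$ stays below $2\kappa$ by a fixed amount. Outside a tube $K$ of fixed width about $\Sigma_k$, $\kappa$ is close to $1$. Inside $K$ it is positive, but it is small if $l$ is large. We therefore use weights which are constant on $K$:
\[
w_x=\exp\big(-\delta\, d(\,\cdot\,,K\cup\{x\})\big),\qquad 1<\delta<\sqrt2 .
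\]
Since $w_x(x)=1$, the weighted estimate controls a solution near $x$. On the shell $w_x=O(U^{-\delta})$, except in the ball $B(x,\log U)$, which is too small to matter. Hence $\|w_xE\|_{L^2}=O(U^{1-\delta})$ tends to zero, uniformly in $x$, and the contraction mapping principle applies. The details are in \S\ref{IFT} and \S\ref{key}.

\subsection{Credits and conventions}

The approximate solution is that of \cite{FP}, and Lemma~\ref{koiso} is Koiso's computation \cite{K}. The weighted identity \eqref{agmon} is the one behind Agmon's decay estimates \cite{A}; it is applied to $L$ in \cite{HJ22,J}. Norms which combine H\"older norms with a supremum of weighted Sobolev norms come from Tian's work and \cite{HJ22}, and this is the closest precedent for our argument. In \S\ref{manifolds}, the quadratic form and the pair of hyperplanes are from \cite{GT}, the separation of hyperplanes by congruences goes back to Millson \cite{Mi}, and the collar argument for volumes is from \cite[\S2.3]{FP}. What we add is the weight $w_x$ and the choice of subgroup in \S\ref{manifolds}. No result of \cite{FP,HJ22,HJ24,J} is assumed.

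We write $a\lesssim b$ when $a\leq Cb$ for all large $k$, with $C$ independent of $k$ and of any points or tensors involved.

\section{A congruence version of Gromov--Thurston manifolds}\label{manifolds}

This section proves Proposition~\ref{existence} and is independent of the rest of the article.

Let $\cO=\Z[\sqrt2]$, with Galois conjugation $z\mapsto\bar z$. Taking norms shows that, for a positive integer $m$,
\begin{equation}\label{norm}
|z\bar z|\geq m^2\quad\text{for all non-zero }z\in m\cO .
\end{equation}
Give $\R^{n+1}$ the form $\langle x,y\rangle=-\sqrt2\,x_0y_0+x_1y_1+\dots+x_ny_n$, and let $\H^n$ be the upper sheet of $\{\langle x,x\rangle=-1\}$. Let $G$ be the group of matrices over $\cO$ which preserve the form and $\H^n$ and are congruent to the identity modulo~3. It is classical that $G$ acts properly and cocompactly on $\H^n$ \cite{Bo}, and it is torsion-free by Minkowski's lemma. Its elements have determinant~1, so $\H^n/G$ is a closed oriented hyperbolic manifold.

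For $k\geq3$, put $R_k=\log(k^2/4)$ and
\[
\Gamma_k=\{\gamma\in G:\gamma e_1\equiv e_1,\ \gamma e_2\equiv e_2 \pmod k\},
\]
where $e_0,\dots,e_n$ is the standard basis. This is the stabiliser of a point in the finite set $(\cO/k\cO)^{2(n+1)}$, so its index is at most $k^{4(n+1)}\lesssim e^{(2n+2)R_k}$. For $j=1,2$, let $\mathcal H_j$ be the family of hyperplanes $v^\perp\subset\H^n$ with $v\in\Gamma_ke_j$.

\begin{lemma}\label{hyperplanes}
Distinct vectors in $\Gamma_ke_j$ give hyperplanes at distance at least $2R_k$. A member of $\mathcal H_1$ and a member of $\mathcal H_2$ are either orthogonal or disjoint.
\end{lemma}

\begin{proof}
Recall that if $v,v'$ are unit vectors with $|\langle v,v'\rangle|>1$, then their hyperplanes are at a distance $d$ given by $\cosh d=|\langle v,v'\rangle|$. The conjugate of our form is positive definite, and conjugation takes unit vectors in $\cO^{n+1}$ to unit vectors for this definite form.

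Let $v\neq v'$ lie in $\Gamma_ke_j$, and put $z=\langle v-v',v-v'\rangle=2-2\langle v,v'\rangle$. Then $z\in k^2\cO$ and $0<\bar z\leq4$. By \eqref{norm}, $|z|\geq k^4/4$, so $|\langle v,v'\rangle|\geq k^4/8-1\geq e^{2R_k}$. This gives the first claim.

If instead $v\in\Gamma_ke_1$ and $v'\in\Gamma_ke_2$, then $z=\langle v,v'\rangle$ lies in $k\cO$ and $|\bar z|\leq1$. So $z=0$ or $|z|\geq k^2$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}]
The hyperplanes of $\mathcal H_2$ are disjoint and locally finite. Colour their complementary regions alternately black and white, and let $\Gamma_k'\leq\Gamma_k$ be the subgroup, of index at most~2, which preserves the colours. Put $M_k=\H^n/\Gamma_k'$, so that $i(M_k)\geq i(\H^n/G)$.

By Lemma~\ref{hyperplanes}, the families $\mathcal H_1,\mathcal H_2$ project to closed embedded totally geodesic hypersurfaces $H_1,H_2\subset M_k$, which meet orthogonally. Put $\Sigma_k=H_1\cap H_2$; it contains the image of $e_1^\perp\cap e_2^\perp$. The lemma also shows that $\Gamma_ke_1$ never contains both $v$ and $-v$, so these vectors co-orient $H_1$. The black part of $H_1$ is then an oriented hypersurface with boundary $\Sigma_k$, and $\Sigma_k$ is nullhomologous.

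Two distinct components of the preimage of $\Sigma_k$ in $\H^n$ lie in distinct members of $\mathcal H_1$ or in distinct members of $\mathcal H_2$. They are therefore at least $2R_k$ apart, and the normal injectivity radius of $\Sigma_k$ is at least $R_k$. In the same way, the collars of width $R_k$ about $H_1$ in $M_k$, and about $\Sigma_k$ in $H_1$, are embedded. Computing their volumes gives
\[
\vol(\Sigma_k)\lesssim e^{-(n-2)R_k}\vol(H_1)\lesssim e^{-(2n-3)R_k}\vol(M_k)\lesssim e^{5R_k}.
\]
Finally, $5<n-1+2\sqrt{n-2}$ for all $n\geq4$.
\end{proof}

\section{The approximate solution}\label{approx}

From now on we fix an admissible sequence and the degree $l$, take $k$ large, and drop the subscript $k$. We also write $\Sigma$ for the branch locus in $X$, and $T\subset X$ for the preimage of the open tube of radius $R$ about $\Sigma\subset M$. Put
\[
U=e^{R-2}.
\]

\begin{proposition}\label{approx-prop}
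There are a smooth metric $g$ on $X$ and a positive radial coordinate $u$ on $T$ with the following properties.
\begin{enumerate}
\item\label{p-curv} $\sec(g)\leq-1/l$ everywhere, $|\sec(g)+1|\lesssim u^{1-n}$ on $T$, and $g$ is hyperbolic outside $\{u\leq U\}$. At each point of $\Sigma$ some sectional curvature equals $-1+b_0$, where $b_0>0$ is independent of $k$.
\item\label{p-error} The tensor $E=\Ric(g)+(n-1)g$ is supported in $S=\{U/2\leq u\leq U\}$, and
\[
\|E\|_{C^1}\lesssim U^{1-n},\qquad \vol(S)\lesssim U^{n-1+\sigma}.
\]
\item\label{p-dist} $|\diff\log u|\leq1$ wherever $u\geq1$.
\item\label{p-geom} For each $m$ we have $|\nabla^m\Rm(g)|\lesssim1$, and the injectivity radius of $g$ has a positive lower bound independent of $k$.
\end{enumerate}
\end{proposition}

\subsection{The model}

Let $h$ be the pull-back to $X\setminus\Sigma$ of the hyperbolic metric, $r$ the $h$-distance to $\Sigma$, and $h_\Sigma$ the hyperbolic metric of $\Sigma$. On $T$,
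\[
h=\diff r^2+\sinh^2r\,\diff\theta^2+\cosh^2r\,h_\Sigma .
\]
The angle $\theta\in\R/2\pi l\Z$ is defined locally over $\Sigma$, up to $\theta\mapsto\pm\theta+\text{const}$, so $\diff\theta^2$ is globally defined. With $u=\cosh r$, this is the case $V=u^2-1$ of the metric
\begin{equation}\label{ansatz}
g=\frac{\diff u^2}{V(u)}+V(u)\,\diff\theta^2+u^2h_\Sigma .
\end{equation}

If $\rho$ is radial arc length, so that $\dot u=\diff u/\diff\rho=\sqrt V$, then \eqref{ansatz} is the doubly warped product $\diff\rho^2+\dot u^2\diff\theta^2+u^2h_\Sigma$. The usual formulae for warped products show that its curvature operator is diagonal in any adapted orthonormal frame. With indices $i,j$ tangent to $\Sigma$, the sectional curvatures of the coordinate planes are
\begin{equation}\label{curvatures}
K_{ij}=-\frac{1+V}{u^2},\qquad K_{iu}=K_{i\theta}=-\frac{V'}{2u},\qquad K_{u\theta}=-\frac{V''}2 .
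\end{equation}
All other sectional curvatures are convex combinations of these. The same formulae give
\begin{equation}\label{hessian}
\Hess u=\frac{V'}2\left(\diff\rho^2+V\diff\theta^2\right)+uV\,h_\Sigma .
\end{equation}

The function $(n-1)u-(n-3)/u$ increases from $-\infty$ to $2$ on $(0,1]$, so it equals $2/l$ at a unique point $u_0\in(0,1)$. The model is given by
\[
V(u)=u^2-1+au^{3-n},\qquad a=u_0^{n-3}(1-u_0^2)\in(0,1).
\]
Then $V(u_0)=0$ and $V'(u_0)=2/l$. As $V$ is convex, $V$ and $V'$ are positive for $u>u_0$.

Measure $\rho$ from $u=u_0$. We have $\ddot u=\frac12V'(u)$, $u(0)=u_0$ and $\dot u(0)=0$. So $u$ is a smooth even function of $\rho$, and $\dot u$ is odd with derivative $1/l$ at $0$. Since $\theta$ has period $2\pi l$, the model extends smoothly over $\Sigma=\{u=u_0\}$.

Writing $b=au^{1-n}$, the curvatures \eqref{curvatures} of the model are
\[
K_{ij}=-1-b,\qquad K_{iu}=K_{i\theta}=-1+\tfrac{n-3}2\,b,\qquad K_{u\theta}=-1-\tfrac{(n-2)(n-3)}2\,b .
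\]
Summing them gives $\Ric=-(n-1)g$. The largest is $K_{iu}$, which is greatest at $u=u_0$. Its value there is
\begin{equation}\label{core-curvature}
-1+\tfrac{n-3}2\,au_0^{1-n}=-\frac{V'(u_0)}{2u_0}=-\frac1{lu_0}<-\frac1l .
\end{equation}

\subsection{Interpolation}

\begin{proof}[Proof of Proposition~\ref{approx-prop}]
Fix a smooth $\chi\colon\R\to[0,1]$ which equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Replace the disc bundle $\{1\leq u\leq U\}\subset T$ by the disc bundle $\{u_0\leq u\leq U\}$ with the metric \eqref{ansatz}, where
\[
V(u)=u^2-1+a\,\chi(u/U)\,u^{3-n}.
\]
Only the radial coordinate has changed, so the manifold is still $X$. The resulting metric $g$ is smooth. It is the model for $u\leq U/2$, and it equals $h$ outside $\{u\leq U\}$. For large $k$, both $V$ and $V'$ are positive when $u>u_0$.

On $\{u\leq2\}$, $g$ is locally isometric to a fixed metric which is homogeneous along the level sets of $u$. So its curvature and all derivatives of its curvature are bounded there. On $\{u\geq2\}$, put $f=V/(u^2-1)$ and $u=\cosh r$. Then
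\[
g-h=(f^{-1}-1)\,\diff r^2+(f-1)\sinh^2r\,\diff\theta^2 .
\]
The function $f-1$ and each of its $r$-derivatives are $O(u^{1-n})$, uniformly in $k$. The forms $\diff r$ and $\sinh r\,\diff\theta$ have bounded $h$-covariant derivatives of every order on this region. Hence
\[
|\nabla_h^m(g-h)|_h\lesssim u^{1-n}\quad\text{on }\{u\geq2\},\text{ for each }m .
\]
Together with \eqref{core-curvature}, this proves part~\ref{p-curv}, the statements about $E$ in part~\ref{p-error} and the curvature bounds in part~\ref{p-geom}. The volume form of \eqref{ansatz} is $u^{n-2}\diff u\,\diff\theta\,\diff\!\vol_\Sigma$, so $\vol(S)\lesssim U^{n-1}\vol(\Sigma)\lesssim U^{n-1+\sigma}$. Part~\ref{p-dist} holds because $|\diff u|^2=V\leq u^2$ for $u\geq1$.

It remains to bound the injectivity radius. Since $g$ is negatively curved, this is half the length of the shortest closed geodesic. Let $\gamma$ be a closed geodesic of length less than~1. If $\gamma$ avoids $\{u\leq U\}$, it projects to a closed geodesic of $M$, and so has length at least $2i(M)$. Otherwise $\gamma$ lies in $T$, because $r<R-1$ on $\{u=U\}$. By \eqref{hessian}, $u$ is strictly convex on $T\setminus\Sigma$, so the maximum of $u$ on $\gamma$ is attained on $\Sigma$. Thus $\gamma$ is a closed geodesic of $(\Sigma,u_0^2h_\Sigma)$, and has length at least $2u_0\,i(M)$.
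\end{proof}

\section{The inverse function theorem}\label{IFT}

Unless indicated otherwise, norms, distances, integrals and covariant derivatives are now those of $g$.

\subsection{The equation in Bianchi gauge}

For a symmetric 2-tensor $s$ and a 1-form $\omega$, write
\[
(\div_gs)_b=-\nabla^as_{ab},\qquad (\div_g^*\omega)_{ab}=\tfrac12(\nabla_a\omega_b+\nabla_b\omega_a),\qquad B_gs=\div_gs+\tfrac12\diff\tr_gs .
\]
We use the standard gauge-fixed Einstein operator (see \cite[\S I.1.C]{Bi}), defined for $|s|<1$ by
\[
\Phi(s)=2\left(\Ric(g+s)+(n-1)(g+s)+\div^*_{g+s}B_gs\right).
\]

\begin{lemma}\label{gauge}
If $s$ is smooth, $\Phi(s)=0$ and $\hat g=g+s$ has negative Ricci curvature, then $\Ric(\hat g)=-(n-1)\hat g$.
\end{lemma}

\begin{proof}
Put $\omega=B_gs$ and apply $B_{\hat g}$ to $\Phi(s)=0$. This operator kills $\hat g$ and, by the Bianchi identity, $\Ric(\hat g)$. Commuting derivatives in what remains gives
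\[
0=2B_{\hat g}\div^*_{\hat g}\omega=\nabla_{\hat g}^*\nabla_{\hat g}\,\omega-\Ric(\hat g)\,\omega .
\]
Integrating against $\omega$ shows that $\omega=0$.
\end{proof}

The derivative of $\Ric$ at $g$ is $\frac12\Delta_L-\div_g^*B_g$, where $\Delta_L$ is the Lichnerowicz Laplacian \cite[Theorem 1.174]{Be}. So the derivative of $\Phi$ at $0$ is the formally self-adjoint elliptic operator
\[
Ls=\Delta_Ls+2(n-1)s=\nabla^*\nabla s+Zs,\qquad Zs=-2\Rm(s)+E\circ s+s\circ E .
\]
Here $\Rm(s)_{ab}=R_{apbq}s^{pq}$, with the sign for which $s=g$ gives the Ricci tensor.

The Levi-Civita connections of $g+s$ and $g$ differ by a contraction $D$ of $(g+s)^{-1}\otimes\nabla s$, and their Ricci tensors differ by contractions of $\nabla D$ and $D\otimes D$. It follows that
\[
\Phi(s)=2E+2(n-1)s+A(s)\nabla^2s+P(s)(\nabla s,\nabla s),
\]
where $A(s)$ and $P(s)$ are linear and bilinear maps which depend smoothly on the value of $s$, through formulae involving only $n$. Therefore
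\begin{equation}\label{expansion}
\Phi(s)=2E+Ls+Q(s),\qquad Q(s)=\big(A(s)-A(0)\big)\nabla^2s+P(s)(\nabla s,\nabla s).
\end{equation}

\subsection{The linearisation is coercive}

Let $-\kappa(y)$ be the largest sectional curvature of $g$ at $y$, and let
\[
q(s)=\int_X|\nabla s|^2+\langle Zs,s\rangle
\]
be the quadratic form of $L$. We need Koiso's inequality with $\kappa$ kept inside the integral.

\begin{lemma}\label{koiso}
For every symmetric 2-tensor $s\in W^{1,2}$,
\[
q(s)\geq\int_X\big((n-2)\kappa-2|E|\big)|s|^2 .
\]
\end{lemma}

\begin{proof}
By density we may assume that $s$ is smooth. Integrating by parts and commuting derivatives,
\[
0\leq\int_X\tfrac12\sum_{a,b,c}(\nabla_as_{bc}-\nabla_bs_{ac})^2+|\div_gs|^2=\int_X|\nabla s|^2+\langle\Ric\circ s,s\rangle-\langle\Rm(s),s\rangle .
\]
Hence
\[
q(s)\geq\int_X-\langle\Ric\circ s+\Rm(s),s\rangle-2|E||s|^2 .
\]
At a point, choose an orthonormal eigenbasis for $s$, with eigenvalues $\lambda_a$, and let $K_{ab}$ be the sectional curvatures of its coordinate planes. Then
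\begin{align*}
-\langle\Ric\circ s+\Rm(s),s\rangle&=-\sum_{a\neq b}K_{ab}(\lambda_a^2+\lambda_a\lambda_b)=-\sum_{a<b}K_{ab}(\lambda_a+\lambda_b)^2\\
&\geq\kappa\big((n-2)|s|^2+(\tr s)^2\big).\qedhere
\end{align*}
\end{proof}

By admissibility we can fix $\delta>0$ with
\begin{equation}\label{delta}
\sigma-(n-1)<2\delta<2\sqrt{n-2}.
\end{equation}
Proposition~\ref{approx-prop} gives $\kappa\geq1/l$ on $X$, $|\kappa-1|\lesssim u^{1-n}$ on $T$, $\kappa=1$ off $T$, and $\sup|E|\to0$. Since $\delta^2<n-2$, there are constants $u_1\geq1$ and $c>0$, independent of $k$, such that for all large $k$,
\begin{equation}\label{gap}
(n-2)\kappa-2|E|\geq
\begin{cases}
c&\text{on }K:=\{u\leq u_1\},\\
c+\delta^2&\text{on }X\setminus K.
\end{cases}
\end{equation}

\subsection{Weighted norms}

By part~\ref{p-geom} of Proposition~\ref{approx-prop}, there are normal coordinates on all balls of some fixed radius, in which $g$, $g^{-1}$ and their derivatives of each order are bounded independently of $k$ \cite{E}. We fix $0<\eta<1$ and use these charts to define the H\"older norms $C^{m,\eta}$.

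\begin{definition}
For $x\in X$, let $w_x=\exp\big(-\delta\,d(\,\cdot\,,K\cup\{x\})\big)$. For symmetric 2-tensors $s$ and $f$, put
\begin{align*}
\|s\|_{2,*}&=\|s\|_{C^{2,\eta}}+\sup_{x\in X}\big(\|w_xs\|_{L^2}+\|w_x\nabla s\|_{L^2}\big),\\
\|f\|_{0,*}&=\|f\|_{C^{0,\eta}}+\sup_{x\in X}\|w_xf\|_{L^2}.
\end{align*}
\end{definition}

For each fixed $k$ these norms are equivalent to the H\"older norms, and so are complete. The next lemma is where the bound on $\vol(\Sigma)$ is needed.

\begin{lemma}\label{error}
$\|E\|_{0,*}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The H\"older norm is $O(U^{1-n})$. For the other term, fix $x\in X$. By part~\ref{p-dist} of Proposition~\ref{approx-prop}, $d(S,K)\geq\log(U/2u_1)$. So $w_x\lesssim U^{-\delta}$ on $S\setminus B(x,\log U)$, while $w_x\leq1$ everywhere. For large $k$ we have $\Ric(g)\geq-(n-1)\left(\frac n{n-1}\right)^2g$, and Bishop's inequality gives $\vol B(x,\log U)\lesssim U^n$. Therefore
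\[
\|w_xE\|_{L^2}^2\lesssim U^{2-2n}\left(U^n+U^{-2\delta}\vol(S)\right)\lesssim U^{2-n}+U^{\sigma-(n-1)-2\delta}.
\]
This bound is independent of $x$, and tends to zero by \eqref{delta}.
\end{proof}

\begin{lemma}\label{quadratic}
If $\|s\|_{2,*}$ and $\|s'\|_{2,*}$ are less than a small constant independent of $k$, then
\[
\|Q(s)-Q(s')\|_{0,*}\lesssim\big(\|s\|_{2,*}+\|s'\|_{2,*}\big)\|s-s'\|_{2,*} .
\]
\end{lemma}

\begin{proof}
Put $t=s-s'$. By \eqref{expansion},
\begin{align*}
Q(s)-Q(s')={}&\big(A(s)-A(s')\big)\nabla^2s+\big(A(s')-A(0)\big)\nabla^2t\\
&+\big(P(s)-P(s')\big)(\nabla s,\nabla s)+P(s')(\nabla t,\nabla s)+P(s')(\nabla s',\nabla t).
\end{align*}
The bound on the $C^{0,\eta}$ norm follows from the product rule for H\"older norms. The same formula gives the pointwise bound
\[
|Q(s)-Q(s')|\lesssim\big(\|s\|_{C^2}+\|s'\|_{C^2}\big)\big(|t|+|\nabla t|\big)+\|t\|_{C^2}\,|s'| .
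\]
Multiplying by $w_x$ and taking $L^2$ norms bounds the weighted term.
\end{proof}

\subsection{The proof, given the key estimate}

The remaining ingredient is the following, which is proved in \S\ref{key}.

\begin{theorem}\label{key-estimate}
For large $k$, $L\colon C^{2,\eta}\to C^{0,\eta}$ is an isomorphism and $\|s\|_{2,*}\lesssim\|Ls\|_{0,*}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C_1$ and $C_2$ be the constants in Theorem~\ref{key-estimate} and Lemma~\ref{quadratic}, and put $\epsilon_k=4C_1\|E\|_{0,*}$. By Lemma~\ref{error}, $\epsilon_k\to0$. On the ball $\{\|s\|_{2,*}\leq\epsilon_k\}$, the map
\[
F(s)=-L^{-1}\big(2E+Q(s)\big)
\]
has Lipschitz constant at most $2C_1C_2\epsilon_k$, and $\|F(0)\|_{2,*}\leq\epsilon_k/2$. For large $k$ it is therefore a contraction of this ball. Its fixed point $s$ satisfies $\Phi(s)=0$ and $\|s\|_{C^{2,\eta}}\leq\epsilon_k$. As $s$ is small, the quasilinear system $\Phi(s)=0$ is elliptic, and $s$ is smooth by elliptic regularity.

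The curvature of $g$ is uniformly bounded, so the sectional curvatures of $\hat g=g+s$ differ from those of $g$ by $O(\epsilon_k)$. They are thus negative for large $k$, and $\hat g$ is Einstein by Lemma~\ref{gauge}.

Finally, by part~\ref{p-curv} of Proposition~\ref{approx-prop}, the largest sectional curvature of $\hat g$ is at least $-1+b_0-O(\epsilon_k)$ at points of $\Sigma$, and is $-1+O(\epsilon_k)$ outside $\{u\leq U\}$. For large $k$ it is a non-constant function on $X$, and so $\hat g$ is not locally homogeneous.
\end{proof}

\section{Proof of the key estimate}\label{key}

We first prove the weighted $L^2$ part of Theorem~\ref{key-estimate}.

\begin{lemma}\label{weighted}
For all $x\in X$ and $s\in C^2$, we have $\|w_xs\|_{L^2}+\|w_x\nabla s\|_{L^2}\lesssim\|w_xLs\|_{L^2}$.
\end{lemma}

\begin{proof}
The function $w=w_x$ is Lipschitz, with $|\diff w|\leq\delta w$ almost everywhere, and it is constant on $K$. So \eqref{gap} gives
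\begin{equation}\label{potential}
\big((n-2)\kappa-2|E|\big)w^2-|\diff w|^2\geq c\,w^2\quad\text{almost everywhere on }X .
\end{equation}
Since $\langle\nabla s,\nabla(w^2s)\rangle=|\nabla(ws)|^2-|\diff w|^2|s|^2$, integration by parts yields
\begin{equation}\label{agmon}
\int_X\langle wLs,ws\rangle=q(ws)-\int_X|\diff w|^2|s|^2 .
\end{equation}
By Lemma~\ref{koiso}, applied to $ws$, and by \eqref{potential}, the right-hand side is at least $c\|ws\|_{L^2}^2$. Cauchy--Schwarz now gives $c\|ws\|_{L^2}\leq\|wLs\|_{L^2}$.

Because $Z$ is uniformly bounded, \eqref{agmon} also gives
\[
\|\nabla(ws)\|_{L^2}^2\lesssim\|wLs\|_{L^2}\|ws\|_{L^2}+\|ws\|_{L^2}^2\lesssim\|wLs\|_{L^2}^2 .
\]
The lemma follows, as $|w\nabla s|\leq|\nabla(ws)|+\delta|ws|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key-estimate}]
By Lemma~\ref{weighted}, $L$ is injective. It is elliptic and formally self-adjoint, so it is an isomorphism $C^{2,\eta}\to C^{0,\eta}$. The same lemma bounds the weighted terms of $\|s\|_{2,*}$, and only the H\"older norm is left.

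In our charts $L$ has scalar principal part and uniformly controlled coefficients. The interior Schauder estimate \cite[Chapter 6]{GiTr} therefore gives
\begin{equation}\label{schauder}
\|s\|_{C^{2,\eta}}\leq C_3\big(\|Ls\|_{C^{0,\eta}}+\|s\|_{C^0}\big),
\end{equation}
with $C_3$ independent of $k$. Let $x$ be a maximum point of $|s|$ and let $\tau>0$. For $y\in B(x,\tau)$ we have $|s(x)|\leq|s(y)|+\tau\|\nabla s\|_{C^0}$ and $w_x(y)\geq e^{-\delta\tau}$. Averaging over this ball,
\[
\|s\|_{C^0}\leq\tau\|\nabla s\|_{C^0}+e^{\delta\tau}\big(\vol B(x,\tau)\big)^{-1/2}\|w_xs\|_{L^2}.
\]
Fix $\tau$, independent of $k$, so small that the first term on the right can be absorbed into the left-hand side of \eqref{schauder}. By part~\ref{p-geom} of Proposition~\ref{approx-prop}, $\vol B(x,\tau)$ has a positive lower bound independent of $x$ and $k$. Using Lemma~\ref{weighted} once more,
\[
\|s\|_{C^{2,\eta}}\lesssim\|Ls\|_{C^{0,\eta}}+\|w_xs\|_{L^2}\lesssim\|Ls\|_{0,*}.\qedhere
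\]
\end{proof}

\end{document}
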